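# Product formulas and canonical correlations for Dirichlet multinomial measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griffiths and Spanò obtained a product formula for the polynomial kernels of the Dirichlet distribution, and asked when its canonical correlation sequences are also those of the Dirichlet multinomial distribution. We lift their formula to the discrete simplex of every size $N$, with no damping coefficient. The lift holds in every dimension, provided the parameters exceed the smallest one by explicit amounts that do not depend on $N$. In that range a sequence is Jacobi positive-definite if and only if it is Hahn positive-definite for every $N$. The equivalence fails for the uniform distribution on the triangle. For fixed $N$ we show that a fully discrete product formula holds, and that the Hahn positive-definite sequences form a simplex, exactly when the two smallest parameters differ by at least $2(N-1)$.

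## 1. Introduction

Let $\pi$ be a probability measure, and let $P_n$ be the reproducing kernel of its orthogonal polynomials of total degree $n$. In the form studied by Griffiths and Spanò [5], Lancaster's problem asks for all sequences $\rho$ with $\rho_0=1$ and $\sum_n\rho_nP_n\ge0$. These are the canonical correlations of exchangeable pairs with marginals $\pi$.

We consider the Dirichlet distribution $D_\alpha$ on $\Delta=\{\mathbf x\in[0,1]^d:|\mathbf x|=1\}$, $d\ge2$, and the Dirichlet multinomial distribution $\mathrm{DM}_{\alpha,N}$ on $N\Delta=\{\mathbf r\in\mathbb Z_+^d:|\mathbf r|=N\}$. Their kernels are the Jacobi kernels $Q_n^\alpha$ and the Hahn kernels $H_n^\alpha$, with $H_n^\alpha=0$ for $n>N$. The corresponding solutions are called Jacobi and Hahn positive-definite sequences, or $\alpha$-JPDS and $(\alpha,N)$-HPDS. To avoid convergence assumptions, Jacobi positivity means that
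$$\sum_n\rho_n\langle f,g\rangle_n\ge0,\qquad \langle f,g\rangle_n:=\iint f(\mathbf x)g(\mathbf y)Q_n^\alpha(\mathbf x,\mathbf y)\,D_\alpha(d\mathbf x)D_\alpha(d\mathbf y),$$
for all polynomials $f,g$ that are nonnegative on $\Delta$.

Write $(a)_n$ and $a_{[n]}$ for rising and falling factorials. We order the parameters as $0<\alpha_1\le\dots\le\alpha_d$ and put
$$\theta=|\alpha|,\qquad b=\alpha_1,\qquad A=\theta-b,\qquad c_{N,n}=N_{[n]}/(\theta+N)_n .$$

The central result of [5] is its Proposition 5.4, which extends Gasper's product formula [3] (see also Xu [10]). Under conditions on $\alpha$, for all $\mathbf x,\mathbf y\in\Delta$ there is a random $Z\in[0,1]$ with
$$Q_n^\alpha(\mathbf x,\mathbf y)=\mathbb E\,Q_n^{b,A}(Z,1),\qquad n\ge0.\tag{1.1}$$
Its discrete counterpart, Proposition 6.1 of [5], reads in our normalization
$$c_{N,n}^2\,H_n^\alpha(\mathbf r,\mathbf s)=\mathbb E\,H_n^{b,A}(K,N),\tag{1.2}$$
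with $K\in\{0,\dots,N\}$. The damping coefficient prevents (1.2) from characterizing the HPDS.

Question (P2) of [5] asks when Jacobi and Hahn positivity are equivalent. One value of $N$ says nothing about $\rho_n$ for $n>N$, so we study it in the form

**(P2)** $\rho$ is an $\alpha$-JPDS if and only if it is an $(\alpha,N)$-HPDS for every $N$.

In [5], Section 10, a general JPDS is carried to the discrete simplex only after multiplication by $c_{N,n}$. Undamped statements are obtained there for special families of sequences.

Our first result, Proposition 3.1, is the formula
$$H_n^\alpha(\mathbf r,\mathbf s)=\mathbb E\,Q_n^{b,A}(Z,1),\qquad n\ge0,\tag{1.3}$$
for **every** $N$ and all $\mathbf r,\mathbf s\in N\Delta$. It holds, for instance, for any $d$ and any $\alpha_1>0$ if $\alpha_j-\alpha_1\ge3\binom j2$ for all $j$. For $d=3$ it is enough that $\alpha_1\ge2$ and $\alpha_3\ge\alpha_1+1$. Formula (1.3) contains (1.1): averaging over independent multinomial $\mathbf r,\mathbf s$ turns its left side into $c_{N,n}Q_n^\alpha(\mathbf x,\mathbf y)$, and $c_{N,n}\to1$. It also implies (P2) (Proposition 5.1).

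Our second result, Proposition 4.1, gives the exact range in which the damping can be deleted from (1.2). The formula
$$H_n^\alpha(\mathbf r,\mathbf s)=\mathbb E\,H_n^{b,A}(K,N),\qquad 0\le n\le N,\tag{1.4}$$
holds for all $\mathbf r,\mathbf s\in N\Delta$ **if and only if** $\alpha_2-\alpha_1\ge2(N-1)$. This is also exactly the range in which the HPDS form a simplex, and we give its vertices (Proposition 5.2).

One would like (P2) to hold wherever (1.1) does. This is false, already for $\alpha=(1,1,1)$ (Proposition 5.3). We do not determine the exact range of (1.3), and our sufficient condition is not claimed to be optimal. In particular, the case $\alpha=(b,\dots,b)$ with $d\ge3$ and $b>1$ is left open.

Several earlier works are close to ours.

- Xu [11] studied Hahn kernels in several variables and the positivity of their Poisson kernel.
- Diaconis and Griffiths [2] proved the analogue of (1.4) for the multinomial distribution.
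- For $d=2$, the coefficients in (1.4) were studied by Rahman [9]. Their positivity is a finite linearization problem, for which general criteria exist (see [8]). We make no priority claim for that special case.
- For $d=2$ and $b\ge1$, the positivity behind (1.3) is essentially Koornwinder's inequality for Laguerre polynomials [6].
- The recursion in Section 3.2 is modelled on the nested product formula of Koornwinder and Schwartz [7], whose parameters must grow exponentially with $d$. A dilation argument lets ours grow quadratically.

### 1.1. Outline of the paper

Section 2 reduces (1.3) and (1.4) to positivity properties of one generating function. Sections 3 and 4 prove the two formulas. Section 5 applies them to positive-definite sequences and gives the counterexamples.

### 1.2. Elements from the theory of polynomial kernels

We use multi-index notation and write $F={}_2F_1$. With two colours, $z$ stands for $(z,1-z)$ and $k$ for $(k,N-k)$. Put
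$$R_n(z)=F(-n,n+\theta-1;A;1-z),\qquad \zeta_n^{-1}=\int R_n^2\,dD_{b,A},$$
$$P_{\mathbf r\mathbf s}(t)=\prod_{i=1}^dF(-r_i,-s_i;\alpha_i;t)=\sum_{\mathbf l}\frac{\mathbf r_{[\mathbf l]}\mathbf s_{[\mathbf l]}}{\mathbf l!\,(\alpha)_{\mathbf l}}\,t^{|\mathbf l|}.$$
The following facts hold for every $\alpha$. They are Proposition 2.1, Section 2.2, Proposition 3.1 and Proposition 3.5 of [5].

**(K1)** If $\mathbf R$ is multinomial $(N,\mathbf x)$ and $\mathbf Y$ has conditional law $D_{\alpha+\mathbf R}$, then $\mathbf Y$ has density $\sum_nc_{N,n}Q_n^\alpha(\mathbf x,\cdot)$ with respect to $D_\alpha$.

**(K2)** $Q_n^\alpha(\mathbf x,\mathbf e_1)=Q_n^{b,A}(x_1,1)=\zeta_nR_n(x_1)$.

**(K3)** Let $Q^\circ_{\mathbf n}$ be orthonormal polynomials for $D_\alpha$. The functions $h^\circ_{\mathbf n}(\mathbf r)=\int Q^\circ_{\mathbf n}\,dD_{\alpha+\mathbf r}$ are orthogonal for $\mathrm{DM}_{\alpha,N}$, with squared norms $c_{N,|\mathbf n|}$. For $n\le N$,
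$$H_n^\alpha(\mathbf r,\mathbf s)=c_{N,n}^{-1}\sum_{|\mathbf n|=n}h^\circ_{\mathbf n}(\mathbf r)h^\circ_{\mathbf n}(\mathbf s).$$

**(K4)** For an invertible triangular array $(a_{nm})$ depending only on $\theta$,
$$H_n^\alpha(\mathbf r,\mathbf s)=c_{N,n}\sum_{m\le n}a_{nm}\frac{m!\,(\theta)_m}{N_{[m]}^2}\,[t^m]P_{\mathbf r\mathbf s}(t),\qquad n\le N.$$

## 2. A generating function for Hahn polynomial kernels

Write $F_{m,n}(t)=F(-m,-n;b;t)$. For $k\le N$ the polynomial $F_{k,N}$ has degree $k$. So for $\mathbf r,\mathbf s\in N\Delta$ there are unique real numbers $p_k=p_k(\mathbf r,\mathbf s)$ with
$$P_{\mathbf r\mathbf s}=\sum_{k=0}^Np_kF_{k,N},\qquad\text{that is,}\qquad \sum_kp_k\binom km=\frac{(b)_m}{N_{[m]}}\,[t^m]P_{\mathbf r\mathbf s}.\tag{2.1}$$
They sum to $1$. Define
$$G_{\mathbf r\mathbf s}(X,Y)=\sum_{k=0}^Np_k\frac{X^kY^{N-k}}{(b)_k(A)_{N-k}}.$$

**Lemma 2.1.** *For every $\alpha$,*
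$$H_n^\alpha(\mathbf r,\mathbf s)=\sum_kp_kH_n^{b,A}(k,N),\qquad \sum_{n=0}^NR_n(z)H_n^\alpha(\mathbf r,\mathbf s)=(\theta)_N\,G_{\mathbf r\mathbf s}(z,1-z).\tag{2.2}$$
*Formula (1.4) holds if and only if all $p_k\ge0$. Formula (1.3) holds if and only if $G_{\mathbf r\mathbf s}(z,1-z)\ge0$ on $[0,1]$.*

*Proof.* The polynomial attached to the two-colour pair $(k,N)$ is $F_{k,N}$. By (K4), the map $P_{\mathbf r\mathbf s}\mapsto(H_n^\alpha(\mathbf r,\mathbf s))_{n\le N}$ is a linear isomorphism depending only on $\theta$ and $N$. This gives the first identity and the criterion for (1.4).

By (K1) with starting point $1$, we have $\int Q_n^{b,A}(z,\cdot)\,dD_{b+N,A}=c_{N,n}Q_n^{b,A}(z,1)$. Hence (K3) gives
$$H_n^{b,A}(k,N)=\int\zeta_nR_n\,dD_{b+k,A+N-k}.$$
This also holds for $n>N$, by orthogonality. Therefore $H_n^\alpha(\mathbf r,\mathbf s)=\int\zeta_nR_n\,d\mu$ for all $n$, where $\mu=\sum_kp_kD_{b+k,A+N-k}$. The signed measure $\mu$ has density $(\theta)_NG_{\mathbf r\mathbf s}(z,1-z)$ with respect to $D_{b,A}$, which gives the second identity. The criterion for (1.3) follows because $\mu$ is determined by its moments. ∎

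Let $\pi_{\mathbf r\mathbf s}(x,y)=\sum_kp_kx^ky^{N-k}$. For indeterminates $\mathbf u,\mathbf v$, put
$$\varepsilon_i=1-yu_i|\mathbf v|,\qquad \Lambda=\sum_iu_iv_i/\varepsilon_i .$$

**Proposition 2.2.** *With sums over all $N\ge0$ and $\mathbf r,\mathbf s\in N\Delta$,*
$$\sum\frac{N!}{\mathbf r!\,\mathbf s!}\mathbf u^{\mathbf r}\mathbf v^{\mathbf s}\pi_{\mathbf r\mathbf s}(x,y)=e^{y|\mathbf u||\mathbf v|}\sum_{\mathbf l}\frac{(b)_{|\mathbf l|}(x-y)^{|\mathbf l|}}{\mathbf l!\,(\alpha)_{\mathbf l}}\mathbf u^{\mathbf l}\mathbf v^{\mathbf l},\tag{2.3}$$
$$\mathcal M:=\sum\frac{N!\,(\alpha)_{\mathbf r}}{\mathbf r!\,\mathbf s!}\mathbf u^{\mathbf r}\mathbf v^{\mathbf s}\pi_{\mathbf r\mathbf s}(x,y)=\varepsilon^{-\alpha}\bigl(1+(y-x)\Lambda\bigr)^{-b}.\tag{2.4}$$

*Proof.* By (2.1),
$$\pi_{\mathbf r\mathbf s}(x,y)=\sum_m\frac{(b)_m}{N_{[m]}}(x-y)^my^{N-m}\,[t^m]P_{\mathbf r\mathbf s}.\tag{2.5}$$
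For $|\mathbf l|=m$ we have $\sum_{|\mathbf r|=N}\mathbf r_{[\mathbf l]}\mathbf u^{\mathbf r}/\mathbf r!=\mathbf u^{\mathbf l}|\mathbf u|^{N-m}/(N-m)!$, and likewise for $\mathbf s$. Summing over $N$ gives (2.3).

Multiplying the coefficient of each $u_i^r$ by $(\alpha_i)_r$ turns $u_i^le^{yu_i|\mathbf v|}$ into $(\alpha_i)_lu_i^l\varepsilon_i^{-\alpha_i-l}$. The multinomial series then gives (2.4). ∎

## 3. Integral representation for Hahn polynomial kernels

Define integers by $\beta_1=\beta_2=1$ and
$$\beta_{j+1}=\beta_j+\delta_j,\qquad \delta_j=\min\{\beta_j,\,3(j-1)\},\qquad j\ge2.$$
The sequence begins $1,1,2,4,8,16,31,49$. Put
$$\kappa(b)=\begin{cases}b-1,&b=1\text{ or }b\ge2,\\ 1,&1<b<2,\\ 2,&0<b<1.\end{cases}$$

**Proposition 3.1.** *Suppose that either $d=2$ and $b\ge1$, or*
$$\alpha_j\ge\beta_j+\kappa(b),\qquad j=2,\dots,d.\tag{3.1}$$
*Then (1.3) holds for every $N$ and all $\mathbf r,\mathbf s\in N\Delta$. The variable $Z$ has density $(\theta)_NG_{\mathbf r\mathbf s}(z,1-z)$ with respect to $D_{b,A}$.*

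Since $\beta_j\le1+3\binom{j-1}2$, condition (3.1) holds whenever $\alpha_j-\alpha_1\ge3\binom j2$ for all $j$.

### 3.1. Reduction to integer parameters

Replacing $x^k$ by $X^k/(b)_k$ in (2.4) produces
$$\mathcal E_{b,\alpha}=\varepsilon^{-\alpha}(1+y\Lambda)^{-b}\exp\frac{X\Lambda}{1+y\Lambda}.$$
We use this formula to define $\mathcal E_{b,\alpha}$ for arbitrary nonnegative $b$ and $\alpha$.

For $a>0$, let $\mathcal B_a$ be the linear map $y^j\mapsto Y^{a+j-1}/\Gamma(a+j)$. Consider a power series in $\mathbf u,\mathbf v$ whose coefficients are polynomials in $X,y$. Call it *$a$-positive* if $\mathcal B_a$ sends every coefficient to a function that is nonnegative for $X\ge0$, $Y>0$. By Lemma 2.1, we must prove that $\mathcal E_{b,\alpha}$ is $A$-positive.

The function $\mathcal B_{a+c}f$ is a fractional integral of $\mathcal B_af$, and $\mathcal B_a(yf)=\mathcal B_{a+1}f$. So $a$-positivity persists when $a$ is increased. It also persists under multiplication by any series with nonnegative coefficients in $\mathbf u,\mathbf v,y$. In particular it persists when any $\alpha_j$ is increased.

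The main step is the next lemma, whose proof is deferred to Section 3.2. Write $\beta=(\beta_1,\dots,\beta_d)$ and
$$A_0=\beta_{d+1}-1=\delta_2+\dots+\delta_d\le\beta_2+\dots+\beta_d .$$

**Lemma 3.2.** *The series $\mathcal E_{1,\beta}$ is $A_0$-positive.*

To reach real parameters we use the disk polynomials
$$\mathcal R^c_{m,n}(w)=w^m\bar w^nF(-m,-n;c;1-|w|^{-2}),\qquad c>0.$$
For $m\ge n$, Pfaff's transformation shows that this is a positive multiple of $w^{m-n}P_n^{(c-1,m-n)}(2|w|^2-1)$. They are orthogonal for the weight $(1-|w|^2)^{c-1}$ on the unit disk. If $c'\ge c$, each $\mathcal R^{c'}_{m,n}$ is a nonnegative combination of the $\mathcal R^c_{k,l}$, by the Jacobi connection formula ([1], Theorem 7.1.3).

**Theorem 3.3 (Koornwinder [6]).** *Let $c\ge1$.*

1. *A product of two polynomials of the family $\mathcal R^c$ is a nonnegative combination of polynomials of that family.*
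2. *For $0\le\lambda\le1$, the product $L_m^{c-1}(\lambda t)L_n^{c-1}((1-\lambda)t)$ is a nonnegative combination of the Laguerre polynomials $L_k^{c-1}(t)$.*

**Lemma 3.4.** *Let $c>0$, $c'=\max(c,1)$ and $\gamma=(c,c',\dots,c')$. Then $\mathcal N_c:=\varepsilon^{-\gamma}(1+y\Lambda)^{-c}$ has nonnegative coefficients.*

*Proof.* By (2.4) at $x=0$, we must show that $p_0(\mathbf r,\mathbf s)\ge0$ for the parameter $\gamma$. We have
$$\prod_i\mathcal R^{\gamma_i}_{r_i,s_i}(w)=|w|^{2N}P_{\mathbf r\mathbf s}(1-|w|^{-2}),$$
$$\int_0^1\tau^{N-m}(\tau-1)^m(1-\tau)^{c-1}d\tau=\frac{N!\,\Gamma(c)}{\Gamma(N+c+1)}\cdot\frac{(-1)^m(c)_m}{N_{[m]}}.$$
By (2.5), $p_0=\pi_{\mathbf r\mathbf s}(0,1)$ is therefore a positive multiple of
$$\int_{|w|<1}\overline{\mathcal R^c_{s_1,r_1}(w)}\;\prod_{i\ge2}\mathcal R^{c'}_{r_i,s_i}(w)\,(1-|w|^2)^{c-1}\,d^2w .$$
The product over $i\ge2$ is a nonnegative combination of the family $\mathcal R^{c'}$, hence of the family $\mathcal R^c$. Orthogonality shows that the integral is nonnegative. ∎

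*Proof of Proposition 3.1.* If $b=1$, the claim follows from Lemma 3.2 by increasing the parameters, since $A\ge A_0$. If $b>1$, first multiply $\mathcal E_{1,\beta}$ by $\mathcal N_{b-1}$. When $d=2$ we may multiply instead by
$$\bigl(\varepsilon_1\varepsilon_2(1+y\Lambda)\bigr)^{1-b}=\bigl(1-y(u_1v_2+u_2v_1)\bigr)^{1-b},$$
which covers all $\alpha_2\ge b\ge1$.

Now let $b<1$, and put $\gamma=(0,\beta_2+1,\dots,\beta_d+1)$. We claim that $\mathcal E_{0,\gamma}$ is $(A_0+1)$-positive. Since $\partial\Lambda/\partial u_1=v_1\varepsilon_1^{-2}$,
$$\partial_{u_1}\mathcal E_{0,\gamma}=Xv_1\,\mathcal N_1\,\mathcal E_{1,\beta}.$$
This settles the monomials divisible by $u_1$.

At $u_1=0$ we have
$$(1-y\partial_X)\mathcal E_{0,\gamma}=\mathcal E_{1,\gamma}=\mathcal E_{1,\beta}\prod_{j\ge2}\varepsilon_j^{-1},$$
which is $A_0$-positive. Let $f$ be a coefficient of $\mathcal E_{0,\gamma}|_{u_1=0}$, and let $g=\mathcal B_{A_0+1}f$. Then
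$$(\partial_Y-\partial_X)g=\mathcal B_{A_0}(f-y\partial_Xf)\ge0,\qquad g(X,0)=0 .$$
Integration along the lines $X+Y=\text{const}$ gives $g\ge0$, which proves the claim.

Multiplying by $\mathcal N_b$ gives the parameter $(b,\beta_2+2,\dots,\beta_d+2)$. Under (3.1) we have $A\ge A_0+1$, and the result follows. ∎

### 3.2. A construction with random isometries

In this subsection $\mathbf p\cdot\mathbf q=\operatorname{Re}\sum_ip_i\bar q_i$, and $\|\cdot\|$ is the Euclidean norm. A *uniform* vector is one that is uniformly distributed on the unit sphere.

Fix $u_i,v_i\ge0$, and put $U_j=u_1+\dots+u_j$ and $V_j=v_1+\dots+v_j$. Take independent uniform vectors $\omega_j\in\mathbb C^{\beta_j}$ and $\eta_j\in\mathbb C^{\delta_j}$. Define $\Sigma_j\in\mathbb C^{\beta_{j+1}}$ by $\Sigma_1=\sqrt{u_1v_1}\,\omega_1$ and
$$\Sigma_j=\bigl(\Sigma_{j-1}+\sqrt{u_jv_j}\,\omega_j,\ \ell_j\eta_j\bigr),\qquad \ell_j^2=U_{j-1}v_j+u_jV_{j-1}-2\sqrt{u_jv_j}\;\Sigma_{j-1}\cdot\omega_j .$$
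By induction $\ell_j^2\ge0$ and $\|\Sigma_j\|^2=U_jV_j$.

We shall show that each real projection of $\Sigma_j$ is distributed as the real part of a random sesquilinear form. Its even moments are then sums of squares.

**Lemma 3.5.** *Let $\mathbf p,\mathbf q,f,\sigma\in\mathbb C^m$ satisfy $\|f\|=1$, $\|\sigma\|=\|\mathbf p\|\|\mathbf q\|$ and $f\cdot\sigma=\mathbf p\cdot\mathbf q$. Let $\lambda,\mu\ge0$, let $\omega,\nu,\nu'$ be independent and uniform in $\mathbb C^m$, and put*
$$\ell^2=\mu^2\|\mathbf p\|^2+\lambda^2\|\mathbf q\|^2-2\lambda\mu\,\sigma\cdot\omega .$$
*Then*
$$(f\cdot\omega,\ \ell\,f\cdot\nu)\overset{d}{=}(\nu'\cdot\nu,\ \mu\,\mathbf p\cdot\nu-\lambda\,\nu'\cdot\mathbf q).$$

*Proof.* Let $\mathcal J=O\,\mathrm i\,O^{-1}$, where $O$ is Haar distributed on the real orthogonal group $O(2m)$. Then $\mathcal J$ is orthogonal and skew-symmetric. It sends each fixed unit vector to a uniform vector in its real orthogonal complement.

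Let $\tau$ have the law of $f\cdot\omega$, with $\tau,\mathcal J,\nu$ independent. We may realize $\nu'$ as $\tau\nu+\sqrt{1-\tau^2}\,\mathcal J\nu$. The pair on the right becomes $(\tau,\nu\cdot w)$, where
$$w=\mu\mathbf p-\lambda\bigl(\tau\mathbf q-\sqrt{1-\tau^2}\,\mathcal J\mathbf q\bigr).$$
This pair has the law of $(\tau,\|w\|\,f\cdot\nu)$, and
$$\|w\|^2=\mu^2\|\mathbf p\|^2+\lambda^2\|\mathbf q\|^2-2\lambda\mu\bigl(\tau\,\mathbf p\cdot\mathbf q-\sqrt{1-\tau^2}\;\mathbf p\cdot\mathcal J\mathbf q\bigr).$$
The variable $\mathbf p\cdot\mathcal J\mathbf q$ is distributed as $(\|\sigma\|^2-(f\cdot\sigma)^2)^{1/2}$ times a coordinate of a uniform vector in $\mathbb R^{2m-1}$. So, given $\tau$, the last bracket has the conditional law of $\sigma\cdot\omega$ given $f\cdot\omega=\tau$. ∎

**Lemma 3.6.** *Let $m_j=\min(\beta_{j+1},2j)$. For each unit vector $e\in\mathbb C^{\beta_{j+1}}$ there is a random pair of complex-linear isometries $I,J:\mathbb C^j\to\mathbb C^{m_j}$ with the following property. For all $\phi,\psi\in\mathbb C^j$, if $u_i=|\phi_i|^2$ and $v_i=|\psi_i|^2$, then*
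$$e\cdot\Sigma_j\overset d=I\phi\cdot J\psi .$$

*Proof.* For $j=1$ take $I\phi=\phi$ and $J\psi=\omega_1\psi$. Let $j\ge2$ and $m=m_{j-1}$. There are two cases:

- if $j\le5$, then $m=\beta_j=\delta_j$;
- if $j\ge6$, then $m=2(j-1)<\beta_j$ and $\delta_j=m+(j-1)$.

Write $e=(e'\cos\vartheta,e''\sin\vartheta)$ with unit vectors $e',e''$. Then
$$e\cdot\Sigma_j=\cos\vartheta\,\bigl(e'\cdot\Sigma_{j-1}+\sqrt{u_jv_j}\,e'\cdot\omega_j\bigr)+\sin\vartheta\;\ell_j\,e''\cdot\eta_j .$$
By rotation invariance of $\omega_j$, the conditional law of this variable given $\Sigma_{j-1}$ depends only on $e'\cdot\Sigma_{j-1}$.

Let $I',J'$ be the isometries that the induction hypothesis provides for $e'$, taken independent of $\omega_j,\eta_j$. Put $\mathbf p=I'\phi'$ and $\mathbf q=J'\psi'$, where $\phi',\psi'$ consist of the first $j-1$ coordinates. Without changing the law, we replace $(e',\Sigma_{j-1})$ by vectors $(f,\sigma)$ in $\mathbb C^m\subseteq\mathbb C^{\beta_j}$, related to $\mathbf p,\mathbf q$ as in Lemma 3.5.

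The projection of $\omega_j$ on $\mathbb C^m$ is $\sqrt B\,\omega$, with $\omega$ uniform and independent of $B\in[0,1]$. Take $\lambda=\sqrt{Bu_j}$ and $\mu=\sqrt{v_j}$ in Lemma 3.5. Then
$$\ell_j^2=\ell^2+(1-B)u_jV_{j-1}.$$
So $\ell_je''$ may be replaced by $(\ell f,\sqrt{1-B}\,\bar\phi_j\psi')$, which has the same norm. Write $\eta_j=(\sqrt C\,\nu,\eta')$, with $\nu$ uniform in $\mathbb C^m$ and independent of $(C,\eta')$. For $j\le5$ we have $B=C=1$, and the second components are absent. We obtain
$$e\cdot\Sigma_j\overset d=\cos\vartheta\,(\mathbf p\cdot\mathbf q+\lambda\mu\,f\cdot\omega)+\sin\vartheta\,\bigl(\sqrt C\,\ell\,f\cdot\nu+\sqrt{1-B}\,(\phi_j\eta')\cdot\psi'\bigr).$$

Apply Lemma 3.5 conditionally on $I',J',B,C,\eta'$. Then absorb the phases of $\phi_j$ and $\psi_j$ into $\nu'$ and $\nu$. This gives
$$\begin{aligned}e\cdot\Sigma_j\overset d={}&\cos\vartheta\,\bigl(\mathbf p\cdot\mathbf q+\sqrt B\,(\phi_j\nu')\cdot(\psi_j\nu)\bigr)\\&+\sin\vartheta\,\sqrt C\,\bigl(\mathbf p\cdot(\psi_j\nu)-\sqrt B\,(\phi_j\nu')\cdot\mathbf q\bigr)+\sin\vartheta\,\sqrt{1-B}\,(\phi_j\eta')\cdot\psi' .\end{aligned}$$
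The right side is $\phi\cdot g\psi$ for a random complex $j\times j$ matrix $g$ whose law does not depend on $\phi,\psi$.

If $j\le4$, then $m_j=2m$, and we take
$$I\phi=(\mathbf p,\ \phi_j\nu'),\qquad J\psi=(\mathbf q\cos\vartheta+\psi_j\nu\sin\vartheta,\ \psi_j\nu\cos\vartheta-\mathbf q\sin\vartheta).$$

If $j\ge5$, then $m_j=2j$. Since $\|\Sigma_j\|=\|\phi\|\|\psi\|$, we have $|\phi\cdot g\psi|\le\|\phi\|\|\psi\|$ almost surely for each pair $(\phi,\psi)$. Taking a countable dense set of pairs shows that $g$ is almost surely a contraction. We take
$$I\phi=(\phi,0),\qquad J\psi=\bigl(g\psi,\ (1-g^*g)^{1/2}\psi\bigr).\qquad∎$$

*Proof of Lemma 3.2.* Write $\Sigma_d=(S,W)\in\mathbb C\oplus\mathbb C^{A_0}$. Then $S=\sum_i\sqrt{u_iv_i}\,\omega_{i,1}$ and $\|W\|^2=|\mathbf u||\mathbf v|-|S|^2$. The $\omega_{i,1}$ have independent uniform phases, and $\mathbb E|\omega_{i,1}|^{2l}=l!/(\beta_i)_l$. Hence
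$$\mathbb E|S|^{2m}=m!^2\sum_{|\mathbf l|=m}\frac{\mathbf u^{\mathbf l}\mathbf v^{\mathbf l}}{\mathbf l!\,(\beta)_{\mathbf l}}.$$
For the parameter $\beta$, identity (2.3) therefore says
$$\sum_{\mathbf r,\mathbf s\in N\Delta}\frac{N!}{\mathbf r!\,\mathbf s!}\mathbf u^{\mathbf r}\mathbf v^{\mathbf s}\pi_{\mathbf r\mathbf s}(x,y)=\frac1{N!}\,\mathbb E\bigl(x|S|^2+y\|W\|^2\bigr)^N .$$
Replace $x^k$ by $X^k/k!$ and $y^j$ by $Y^j/(A_0)_j$. We must show that the result has nonnegative coefficients in $\mathbf u,\mathbf v$. By homogeneity we may assume $X+Y=1$.

For $\nu$ uniform in $\mathbb C^n$, the odd moments of $\nu\cdot w$ vanish and
$$\frac{\mathbb E(2\nu\cdot w)^{2l}}{(2l)!}=\frac{\|w\|^{2l}}{l!\,(n)_l}.$$
So the result of the replacement is
$$\sum_k\mathbb E\,\frac{(X|S|^2)^k}{k!^2}\,\frac{(Y\|W\|^2)^{N-k}}{(N-k)!\,(A_0)_{N-k}}=\frac{\mathbb E(2e\cdot\Sigma_d)^{2N}}{(2N)!}.$$
Here $e=(\sqrt X\nu_1,\sqrt Y\nu_2)$, with $\nu_1\in\mathbb C$ and $\nu_2\in\mathbb C^{A_0}$ uniform, and $\nu_1,\nu_2,\Sigma_d$ independent.

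Fix $e$ and let $g=I^*J$, with $I,J$ from Lemma 3.6. Then
$$\mathbb E(2e\cdot\Sigma_d)^{2N}=\mathbb E(2\operatorname{Re}\phi^*g\psi)^{2N},$$
whatever the phases of the $\phi_i$ and $\psi_i$. Write $(\phi^*g\psi)^N=\sum\gamma_{\mathbf r\mathbf s}(g)\bar\phi^{\mathbf r}\psi^{\mathbf s}$. Averaging over all phases gives, by Parseval's identity,
$$\mathbb E(2e\cdot\Sigma_d)^{2N}=\binom{2N}N\sum_{\mathbf r,\mathbf s}\mathbb E|\gamma_{\mathbf r\mathbf s}(g)|^2\,\mathbf u^{\mathbf r}\mathbf v^{\mathbf s}.$$
The coefficients are nonnegative, and they remain so after averaging over $e$. ∎

## 4. Discrete representations for Hahn polynomial kernels

### 4.1. The undamped formula

**Proposition 4.1.** *Let $N\ge1$. Formula (1.4) holds for all $\mathbf r,\mathbf s\in N\Delta$ if and only if $\alpha_2-\alpha_1\ge2(N-1)$. In that case $\mathbb P(K=k)=p_k(\mathbf r,\mathbf s)$.*

*Proof. Necessity.* We may assume $N\ge2$. Take $\mathbf r=\mathbf s=(N-1)\mathbf e_1+\mathbf e_2$, so that $P_{\mathbf r\mathbf s}=(1+t/\alpha_2)F_{N-1,N-1}$. The ratio of its coefficients of $t^{N-1}$ and $t^N$ is $\alpha_2+(N-1)(b+N-2)$. By (2.1), $p_N>0$ and
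$$\frac{p_{N-1}}{p_N}=\frac{\alpha_2+(N-1)(b+N-2)}{b+N-1}-N=\frac{\alpha_2-b-2(N-1)}{b+N-1}.$$

*Sufficiency for $d=2$.* We use an expansion of the kind employed by Gillis, Reznick and Zeilberger [4]. At $y=1$, identity (2.4) reads $\mathcal M=\varepsilon_2^{\,b-\alpha_2}\mathcal D^{-b}$, where
$$\mathcal D=1-u_1v_2-u_2v_1-x\bigl(u_1v_1+u_2v_2-u_1u_2|\mathbf v|^2\bigr).$$
With $q=1-u_2v_1$, direct multiplication gives
$$q\,\mathcal D=(q-u_1v_2)(q-xu_2v_2)-xu_1v_1\varepsilon_2^2 .$$
Therefore
$$\mathcal M=\sum_{j\ge0}\frac{(b)_j}{j!}(xu_1v_1)^j\,\varepsilon_2^{\,b-\alpha_2+2j}\,q^{-b-2j}\Bigl[\Bigl(1-\frac{u_1v_2}q\Bigr)\Bigl(1-\frac{xu_2v_2}q\Bigr)\Bigr]^{-b-j}.$$
For $j\le N-1$ the exponent of $\varepsilon_2$ is at most $0$, so the term has nonnegative coefficients. In degrees at most $N$ in $\mathbf u$, the remaining terms contribute only $(b)_N(xu_1v_1)^N/N!$. Hence all $p_k(\mathbf r,\mathbf s)\ge0$ whenever $|\mathbf r|=|\mathbf s|\le N$.

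*Unequal sample sizes.* Still with two colours, let $R=|\mathbf r|\le S=|\mathbf s|\le N$. Draw a subsample $\mathbf s'$ of size $R$ from $\mathbf s$, without replacement. Then
$$\mathbb E\,\mathbf s'_{[\mathbf l]}=\mathbf s_{[\mathbf l]}\,R_{[|\mathbf l|]}/S_{[|\mathbf l|]}.$$
So $\mathbb EP_{\mathbf r\mathbf s'}$ is obtained from $P_{\mathbf r\mathbf s}$ by multiplying the coefficient of $t^m$ by $R_{[m]}/S_{[m]}$. This operation is injective on polynomials of degree at most $R$, and it sends $F_{k,S}$ to $F_{k,R}$. By the previous step, $P_{\mathbf r\mathbf s}$ is a convex combination of the $F_{k,S}$ with $k\le R$.

By symmetry in $\mathbf r$ and $\mathbf s$, every two-colour $P_{\mathbf r\mathbf s}$ with $|\mathbf r|,|\mathbf s|\le N$ is a convex combination of the $F_{m,n}$ with $m\le|\mathbf r|$ and $n\le|\mathbf s|$.

*Sufficiency for $d>2$.* The last statement applies to each parameter pair $(b,\alpha_j)$. Start from $F_{r_1,s_1}$ and multiply by the other factors of $P_{\mathbf r\mathbf s}$ one at a time. This expresses $P_{\mathbf r\mathbf s}$ as a convex combination of the $F_{m,n}$ with $m,n\le N$. Finally $F_{m,n}=\mathbb EF_{K,N}$, where $K$ is hypergeometric with $\mathbb EK_{[l]}=m_{[l]}n_{[l]}/N_{[l]}$. So all $p_k\ge0$, and Lemma 2.1 applies. ∎

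### 4.2. Parameters without gaps

One of the two damping factors in (1.2) can be removed with no gap condition.

**Proposition 4.2.** *If $b\ge1$, then for all $N$ and $\mathbf r,\mathbf s\in N\Delta$ there is a random $K\in\{0,\dots,N\}$ with*
$$c_{N,n}H_n^\alpha(\mathbf r,\mathbf s)=\mathbb EH_n^{b,A}(K,N),\qquad 0\le n\le N.$$

*Proof.* Fix $\mathbf v\in\Delta$ and set $y=1$. Using the Laguerre generating function twice,
$$\sum_{\mathbf r}\mathbf u^{\mathbf r}\prod_iL_{r_i}^{b-1}(v_it)=\prod_i\varepsilon_i^{-b}\,e^{-t\Lambda}=\prod_i\varepsilon_i^{-b}\sum_k\frac{\Lambda^k}{(1+\Lambda)^{b+k}}L_k^{b-1}(t).$$
By iterating Theorem 3.3(2), the coefficient of each $\mathbf u^{\mathbf r}L_k^{b-1}(t)$ is nonnegative. Comparison with (2.4) shows that $\mathcal M$ has nonnegative coefficients in $\mathbf u$ and $x$. That is, $\mathbb Ep_k(\mathbf r,\mathbf S)\ge0$ when $\mathbf S$ is multinomial $(N,\mathbf v)$.

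Now draw $\mathbf v$ from $D_{\alpha+\mathbf s}$. By (K1) and (K3), $\mathbb EH_n^\alpha(\mathbf r,\mathbf S)=c_{N,n}H_n^\alpha(\mathbf r,\mathbf s)$. The claim follows from (2.2). ∎

## 5. Positive-definite sequences

### 5.1. Equivalence of Jacobi and Hahn positivity

**Proposition 5.1.** *Let $\alpha$ satisfy the hypothesis of Proposition 3.1, and let $\rho_0=1$. The following are equivalent.*

1. *$\rho$ is an $\alpha$-JPDS.*
2. *$\rho_n=\int R_n\,d\nu$ for a probability measure $\nu$ on $[0,1]$.*
3. *$\rho$ is an $(\alpha,N)$-HPDS for every $N$.*
4. *$\rho$ is an $(\alpha,N)$-HPDS for infinitely many $N$.*

*Proof.* $1\Rightarrow2$. Let $T_\rho$ multiply orthogonal polynomials of degree $n$ by $\rho_n$. Statement 1 says that $T_\rho$ preserves nonnegativity of polynomials on $\Delta$. So $f\mapsto T_\rho[f(x_1)](\mathbf e_1)$ is a positive normalized functional on polynomials on $[0,1]$. It is given by a probability measure $\nu$. By (K2), its value at $R_n$ is $\rho_n$.

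$2\Rightarrow3$. Integrate the second identity of (2.2) against $\nu$, and use Proposition 3.1.

$3\Rightarrow4$ is trivial.

$4\Rightarrow1$. Let $f,g$ be nonnegative polynomials. Put $\bar f(\mathbf r)=\int f\,dD_{\alpha+\mathbf r}\ge0$, and define $\bar g$ likewise. Let $\mathbf R,\mathbf S$ be independent with law $\mathrm{DM}_{\alpha,N}$. By (K3),
$$0\le\mathbb E\Bigl[\bar f(\mathbf R)\bar g(\mathbf S)\sum_n\rho_nH_n^\alpha(\mathbf R,\mathbf S)\Bigr]=\sum_n\rho_nc_{N,n}\langle f,g\rangle_n$$
for infinitely many $N$. The last sum has a bounded number of terms, and $c_{N,n}\to1$. ∎

### 5.2. Hahn positive-definite sequences for fixed $N$

Here an HPDS is identified with $(\rho_0,\dots,\rho_N)$. Let
$$h_n(k)={}_3F_2(-n,n+\theta-1,k-N;A,-N;1)$$
be the Hahn polynomials for $\mathrm{DM}_{(b,A),N}$, normalized by $h_n(N)=1$.

**Proposition 5.2.** *For every $\alpha$ and $N\ge1$, the following are equivalent.*

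1. *$\alpha_2-\alpha_1\ge2(N-1)$.*
2. *The $(\alpha,N)$-HPDS are exactly the sequences $\rho_n=\sum_{k=0}^N\nu_kh_n(k)$, with $\nu$ a probability vector.*
3. *The $(\alpha,N)$-HPDS form a simplex.*

*Proof.* $1\Rightarrow2$. Put $T_k=\sum_n\rho_nH_n^{b,A}(k,N)$ and $\nu_k=\mathrm{DM}_{(b,A),N}(k)\,T_k$. By orthogonality, $\rho\mapsto\nu$ is a linear bijection with inverse $\rho_n=\sum_k\nu_kh_n(k)$. By (2.2),
$$\sum_n\rho_nH_n^\alpha(\mathbf r,\mathbf s)=\sum_kp_k(\mathbf r,\mathbf s)\,T_k .$$
The choice $\mathbf r=k\mathbf e_1+(N-k)\mathbf e_2$, $\mathbf s=N\mathbf e_1$ shows that the conditions $T_k\ge0$ are necessary. By Proposition 4.1 they are sufficient.

$2\Rightarrow3$. The vectors $(h_n(k))_{n\le N}$ are linearly independent.

$3\Rightarrow1$. The vectors $(H_n^\alpha(\mathbf r,\mathbf s))_{n\le N}$ generate a pointed polyhedral cone of full dimension. The HPDS form a base of its dual cone. If this base is a simplex, both cones have exactly $N+1$ extreme rays. By (K4), the convex hull of the $P_{\mathbf r\mathbf s}$ then has exactly $N+1$ vertices.

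We show that each $F_{k,N}$ is a vertex. Suppose it is a convex combination of some $P_{\mathbf r\mathbf s}$. These have nonnegative coefficients, so each has degree $\sum_i\min(r_i,s_i)\le k$. Consequently
$$P_{\mathbf r\mathbf s}'(0)=\sum_i\frac{r_is_i}{\alpha_i}\le\frac{kN}b=F_{k,N}'(0),$$
and equality must hold for each of them. Equality forces the degree to be $k$. It also forces $\max(r_i,s_i)=N$ and $\alpha_i=b$ whenever $r_is_i>0$. There is then at most one such $i$, so $P_{\mathbf r\mathbf s}=F_{k,N}$.

Thus the $F_{k,N}$ are all the vertices, and all $p_k\ge0$. Proposition 4.1 gives statement 1. ∎

### 5.3. Two counterexamples

**Proposition 5.3.** *Both (1.3) and (P2) fail for $\alpha=(1,1,1)$, and for $\alpha=(b,b)$ with $\frac12\le b<1$, although (1.1) holds for these parameters.*

*Proof.* Formula (1.1) holds by [3] and [5], Proposition 5.4. It implies that $(R_n(z))_n$ is a JPDS for each $z\in[0,1]$. Indeed, let $f,g$ be nonnegative polynomials, and integrate the law of $Z$ in (1.1) against $f(\mathbf x)g(\mathbf y)D_\alpha(d\mathbf x)D_\alpha(d\mathbf y)$. The resulting positive measure $\mu$ satisfies $\int\zeta_nR_n\,d\mu=\langle f,g\rangle_n$. Its density with respect to $D_{b,A}$ is therefore the polynomial $\sum_nR_n(z)\langle f,g\rangle_n$, which must be nonnegative.

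By Lemma 2.1, it remains to find a negative value of $G_{\mathbf r\mathbf s}(z,1-z)$.

For $\alpha=\mathbf r=\mathbf s=(1,1,1)$ we have $P_{\mathbf r\mathbf s}=(1+t)^3$, and (2.1) gives $(p_0,\dots,p_3)=(0,2,-2,1)$. Hence
$$\sum_{n=0}^3R_n(z)H_n^\alpha(\mathbf r,\mathbf s)=10z(2z-1)(3z-2),$$
which is negative for $\frac12<z<\frac23$.

For $\alpha=(b,b)$ and $\mathbf r=\mathbf s=(1,1)$ we have $P_{\mathbf r\mathbf s}=(1+t/b)^2$. Then $p_0=p_2=(b+1)/(2b)$ and $p_1=-1/b$, so
$$G_{\mathbf r\mathbf s}(\tfrac12,\tfrac12)=\frac{b-1}{4b^3}<0.\qquad∎$$

Thus the bound $b\ge1$ in the two-colour case of Proposition 3.1 cannot be lowered. With three colours, (P2) holds for $(1,1,2)$ and fails for $(1,1,1)$.
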